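# Two-dimensional dipolar gap solitons with spin-orbit coupling: pinning to the band edge and exponentially long lifetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gap solitons (GSs) and embedded solitons (ESs) were previously found numerically in two-dimensional (2D) dipolar condensates with spin-orbit coupling and Zeeman splitting, with the kinetic energy neglected. For that model we prove that isotropic GSs exist at every chemical potential in the bandgap and at every norm above the Townes value. We also prove that no exact ES exists, isotropic or anisotropic. The isotropic GSs do not cross the top edge of the gap: their norm diverges there as a double logarithm, with an explicit coefficient. We then restore the kinetic energy, which need not be small. For every norm, and for a sufficiently small ratio $h$ of the spin-orbit length to the interaction range, we construct a soliton which lives for a time of at least $e^{c/h}$. Any instability growth rate is at most $e^{-c/h}$, and no symmetry is imposed on perturbations. This holds throughout the gap and arbitrarily deep in the band.

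## I. Introduction

Gap solitons (GSs) normally rely on a periodic structure to open the bandgap in which they reside. Li, Liu, Fan, Pang, Fu and Malomed [1] observed that, in a binary condensate with negligible kinetic energy, spin-orbit coupling (SOC) and Zeeman splitting (ZS) open a gap in free space. With the dipole-dipole interaction (DDI) included, they obtained 2D GSs by a band-edge approximation and numerically. They also reported that the families continue into the bands as embedded solitons (ESs), and tested stability by simulations.

Sakaguchi and Malomed [2] later found such GSs with contact interactions. They noted that the kinetic energy closes the gap, and estimated heuristically that the resulting decay is exponentially slow. ESs were also reported in a 1D model whose interaction kernel grows with distance [3].

Rigorous existence results are known for the 2D Dirac equation with the Kerr term [4] and for Maxwell–Dirac-type systems [5]. Dirac solitons with a prescribed norm were obtained under smallness conditions [6]. Stability is harder, because the energy is indefinite. It has been analyzed chiefly near the band edge [7] and in an integrable 1D model [8]. We know of no proof that covers the dipolar solitons of Ref. [1], or their survival once the gap is closed.

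Our aim is to address both questions analytically. The model is given in Section II. Section III finds the exact existence range of the isotropic GSs, rules out ESs, and derives the law by which the GSs approach the band edge. Section IV constructs solitons of arbitrary norm in the strongly nonlocal regime, with the kinetic energy retained. Section V proves that they are exponentially long-lived, and Section VI concludes.

## II. The model

As in the main part of Ref. [1], contact interactions are omitted. The Gross–Pitaevskii equations are

$$i\partial_t\phi_\pm=-\frac{\nabla^2\phi_\pm}{2m}\pm\lambda(\partial_x\mp i\partial_y)\phi_\mp\mp\Omega\phi_\pm+\kappa\phi_\pm\,R*(|\phi_+|^2+|\phi_-|^2),\tag{1}$$

with $\lambda,\Omega,\kappa>0$. Dipoles perpendicular to the plane have the isotropic kernel $R=(\epsilon^2+r^2)^{-3/2}$. For in-plane dipoles it is multiplied by $1-3\cos^2\Theta$. The kernel is isotropic below unless stated otherwise.

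We measure lengths in units of $\epsilon$, use $-\Omega t$ as time, and set $\psi=\sqrt{\kappa/(\Omega\epsilon)}\,(\phi_+,\phi_-)$. With $p=-ih\nabla$ and $d=h(\partial_1+i\partial_2)$, Eq. (1) becomes

$$i\partial_t\psi=H_0\psi-(K*|\psi|^2)\psi,\qquad H_0=\begin{pmatrix}1&d^*\\ d&-1\end{pmatrix}-\frac\nu2p^2.\tag{2}$$

A state with norm $N$ and chemical potential $\mu$ acquires the norm $\gamma=\|\psi\|^2$ and the time dependence $e^{-iEt}$, where

$$h=\frac{\lambda}{\Omega\epsilon},\qquad \nu=\frac{\Omega}{m\lambda^2},\qquad \gamma=\frac{\kappa N}{\Omega\epsilon^3},\qquad E=-\frac\mu\Omega.\tag{3}$$

The scaled kernel satisfies

$$K=(1+r^2)^{-3/2}=\frac1{2\pi}\int e^{-|k|+ik\cdot x}dk,\qquad \int K=2\pi,\qquad|\nabla K|\le\tfrac32K.\tag{4}$$

The nonlinearity is locally Lipschitz in $L^2$ and conserves the norm. Hence Eq. (2) has a global continuous flow in $L^2$, which preserves Sobolev regularity.

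Neglecting the kinetic energy means setting $\nu=0$. The gap is then $|E|<1$, and its top edge $\mu=\Omega$ corresponds to $E=-1$. Semi-vortices $\psi=e^{-iEt}(u(r),-v(r)e^{i\varphi})$ obey

$$hu'=-av,\qquad h(rv)'=-bru,\qquad a=1+E+W,\quad b=2-a,\tag{5}$$

where $W=K*\rho$ and $\rho=u^2+v^2$. We call a regular finite-norm solution *fundamental* if $u,v>0$ for $r>0$. In that case

$$\rho'=-4uv/h-2v^2/r<0.\tag{6}$$

The potential $W$ also decreases, being a convolution of radially decreasing functions.

Below, $c$ and $C$ are positive constants which may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

## III. Families of gap solitons and the fate of embedded solitons

**Result 1.** *Let $\nu=0$, and let $h>0$ be arbitrary.*

*(a) A fundamental soliton exists if and only if $|E|<1$.*

*(b) For $|E|>1$ there is no nonzero stationary solution in $L^2$, of any symmetry. This holds for every real kernel bounded in modulus by $CK$, including the anisotropic one.*

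*(c) As $E\to-1$, all fundamental solitons satisfy*

$$\gamma=\frac{h^2}{2}\ln\ln\frac1{1+E}+O(1).\tag{7}$$

*(d) A fundamental soliton exists for every norm $\gamma>h^2N_T/(2\pi)$, where $N_T\approx5.85$ is the Townes norm.*

In this section, constants may depend on $h$.

### A. Solitons at every chemical potential in the bandgap

We minimize over potentials, as in Pekar's polaron theory. Let $\mathcal P$ be the cone of non-negative, radial, non-increasing functions for which

$$\|W\|_K^2=(2\pi)^{-3}\int e^{|k|}|\hat W|^2dk$$

is finite. The associated scalar product obeys $(W,K*\varrho)_K=\int W\varrho$. A bounded sequence in $\mathcal P$ is bounded in $C^1$ and satisfies $W\le C/r$. It therefore has a uniformly convergent subsequence, along which the norm is lower semicontinuous.

Eliminating $v$ from Eq. (5), as in Ref. [9], gives the form

$$q(u)=\int\left(h^2|\nabla u|^2/a+bu^2\right)dx.$$

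Its infimum $q_{\min}$ over normalized radial functions is continuous and strictly decreasing in $E>-1$. It is non-positive at $E=1$. Define

$$E_1(W)=\inf\{E>-1:\ q_{\min}\le0\}.$$

Since $q$ depends monotonically on $E+W$, we have $|E_1(W)-E_1(W')|\le\|W-W'\|_\infty$.

Suppose $|E_1|<1$. At $E=E_1$, the value $q_{\min}=0$ lies below the essential spectrum, which starts at $1-E_1$. It is thus attained by some $u>0$, and $v=-hu'/a$ completes a solution of the linear system (5).

As $b$ is non-decreasing, $rv$ first grows from zero and then decreases. Its limit is zero because $v\in L^2$, so $v>0$. By Eq. (6), the normalized density $\varrho$ decreases, and $K*\varrho\in\mathcal P$. Moreover, $E_1$ is a simple isolated eigenvalue of $H_0-W$ in the semi-vortex sector, so $dE_1=-\int\varrho\,dW$.

Now fix $|E|<1$ and minimize $\|W\|_K$ over $W\in\mathcal P$ with $E_1(W)\le E$. This set contains large multiples of $K$. A minimizer exists by compactness. It has $E_1(W)=E$, since otherwise it could be scaled down.

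For $W'\in\mathcal P$ and small $s\ge0$, choose $t(s)$ so that $t(s)(W+sW')$ has the same $E_1$. Then $t'(0)=-\int W'\varrho/\int W\varrho$. With $\gamma=\|W\|_K^2/\int W\varrho$, minimality gives

$$(W-\gamma K*\varrho,\,W')_K\ge0,\quad\text{with equality for }W'=W.\tag{8}$$

The choice $W'=\gamma K*\varrho$ yields $\|W-\gamma K*\varrho\|_K^2\le0$. The eigenfunction with norm $\gamma$ is therefore a fundamental soliton.

### B. Absence of solitons in the bands

We use a known linear theorem: a Dirac operator with a bounded potential that is $o(1/r)$ has no eigenvalues outside its closed gap. This is the case $\omega=0$, $J=i$ of the result of Boussaïd and Comech [10], which is valid in any dimension. We must show that a finite norm alone enforces this decay.

Let $(H_0-E)\psi=W\psi$ with $\psi\in L^2$ and $|E|>1$. As $W$ is bounded, $\psi\in H^1$. Then $W,\nabla W\in L^1\cap L^\infty$, and so $\psi\in H^2\subset L^\infty$. Applying $H_0+E$ gives

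$$(-\nabla^2-k_0^2)\psi=Q\psi,\qquad k_0^2=(E^2-1)/h^2,$$

with a matrix $Q\in L^1\cap L^\infty$. The Fourier transform of $Q\psi$ is continuous. It vanishes on the circle $|k|=k_0$, because $\hat\psi\in L^2$.

Replacing $k_0^2$ by $k_0^2+i0$ in the resolvent, we obtain

$$\psi(x)=\frac i4\int H_0^{(1)}(k_0|x-y|)\,Q(y)\psi(y)\,dy.$$

The Hankel function is bounded by $C|x-y|^{-1/2}$. The region $|y|\le|x|/2$ contributes $o(|x|^{-1/2})$, uniformly in direction. This follows by dominated convergence, since the far-field amplitude is the Fourier transform on the circle.

For $|x|\ge2l$, the other region contributes at most $C\|Q1_{|y|>l}\|_{L^1\cap L^2}\sup_{|y|\ge l}|\psi|$. The locally bounded function $s(l)=l^{1/2}\sup_{|x|\ge l}|\psi|$ thus satisfies

$$s(2l)\le o(1)+o(1)s(l),$$

so it tends to zero. Hence $|\psi|^2=o(1/r)$ and $W=o(1/r)$. The linear theorem gives $\psi=0$, proving (b).

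### C. Solitons near the top edge of the bandgap

Consider any fundamental soliton with small $\beta=1+E>0$. All constants here are independent of $\beta$ and of the soliton.

*The core has bounded amplitude.* Since $u>0$, the form $q$ is non-negative. A test function supported in the disk of radius $r$ gives $-b(r)\le C/r^2$. Thus $W(1)\le C$, and Eq. (4) gives $W\le C$ everywhere.

Equation (5) now implies $v\le Cru(0)$. By Eq. (6), $|\rho'|\le C\rho(0)$, whence $W(0)\asymp\rho(0)$. Positivity of $v$ requires $b(0)<0$, so $W(0)>1$ and $\rho(0)\asymp1$. Also $|\rho'|\le C(1+1/r)\rho$, so $\rho$ is bounded below on each fixed disk.

*The core has bounded size.* Define $r_0$ by $W(r_0)=1/2$. By Eq. (4), $r_0\ge c$. For $r>l$ we have $W(r)\le2\pi\rho(r-l)+C/l$. Fixing $l$ large, we find $\rho\ge c$ wherever $W\ge1/4$ and $r\ge l+1$.

Suppose $r_0>l+1$. Integrating the identity

$$(av^2-bu^2)'=W'\rho-2av^2/r$$

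from infinity shows that $av^2-bu^2\ge c$ for $r\le r_0$. Since $-bu^2\le C/r^2$, we get $av\ge c$, and so $u'\le-c$, between a fixed radius and $r_0$. As $u$ is bounded, $r_0\le C$.

*The halo.* For $r\ge r_0$ we have $1\le b\le2$, and $y=rv$ decreases. For $s\in[r,r+1]$ we have $u(s)\ge u(r)-Cv(r)$. Inserting this in $hy=\int_r^\infty bsu\,ds$ gives $u\le Cv$. Hence $\rho\asymp y^2/r^2$ and $y(r_0)\asymp1$.

Equation (5) yields

$$-y'=\frac{br}{h^2}\int_r^\infty(\beta+W)\,y\,\frac{ds}s.\tag{9}$$

Monotonicity of $\rho$ implies $W\ge c\rho$. Integrating Eq. (9) over $[r,2r]$, we obtain

$$y(r)-y(4r)\ge c\left[y(4r)^3+\beta r^2y(4r)\right].$$

Put $\ell=1+\ln(r/r_0)$, $r_*=\beta^{-1/2}$ and $\ell_*=\ell(r_*)$. The cubic term implies $y(4r)^{-2}-y(r)^{-2}\ge c$. The two terms therefore give, respectively,

$$y^2\le C/\ell,\qquad y(s)\le Cy(r_*)(r_*/s)^2\quad(s\ge r_*).\tag{10}$$

Splitting the convolution at radius $s/2$ gives

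$$W(s)\le2\pi\rho(s/2)+Cs^{-3}\ell(s).\tag{11}$$

Let $\zeta=-d\ln y/d\ell$ and $\chi=e^{-\ell/2}+e^{\ell-\ell_*}$. On $[r_0,r_*]$, Eqs. (9)–(11) give $\zeta\le C[y(r/2)^2+\chi]$. In particular, $\zeta$ is bounded. So $y(r/2)\le Cy(r)$, and $\zeta\le C(y^2+\chi)$. This reads

$$\frac{d}{d\ell}y^{-2}\le C+C\chi y^{-2}.$$

Since $\int_1^{\ell_*}\chi\,d\ell\le C$, Grönwall's inequality and Eq. (10) imply

$$y(r_*)^2\asymp1/\ell_*,\qquad\int_1^{\ell_*}\zeta^2d\ell\le C.\tag{12}$$

*The coefficient.* By Eq. (5), the bounded function $g=\zeta/b=r^2u/(hy)$ satisfies

$$\zeta=\frac{ar^2}{h^2}+\frac{dg}{d\ell}-bg^2-ag.$$

The last three terms have bounded integrals over $[1,\ell_*]$, by Eqs. (11) and (12). So does $\beta r^2$. Therefore

$$\ln\frac{y(r_0)}{y(r_*)}=\frac1{h^2}\int_{r_0}^{r_*}Wr\,dr+O(1)=\frac\gamma{h^2}+O(1).$$

Here we used $\int_0^\infty Wr\,dr=\gamma$, and bounded the part $r>r_*$ by Eqs. (10) and (11). By Eq. (12), the left-hand side is $\frac12\ln\ell_*+O(1)$. This proves (c).

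*The edges.* At $E=-1$, Eq. (9) gives $-y'/y\le2rh^{-2}\int_r^\infty W\,ds/s$ for large $r$. The integral of the right-hand side is at most $\gamma/h^2$. So $y$ has a positive limit, and the norm would be infinite. At $E=1$ we have $b<0$, so $y$ increases, with the same consequence. This completes (a).

### D. Solitons with a prescribed norm

Fix $\gamma>h^2N_T/(2\pi)$. By Eq. (7), there is $E_0\in(-1,0)$ at which all fundamental solitons have norm greater than $\gamma$. By compactness, the functional

$$\mathcal F(W)=\gamma\max\{E_1(W),E_0\}+\tfrac12\|W\|_K^2$$

has a minimizer $W\in\mathcal P$.

If $E_1(W)\le E_0$, then $W$ solves the problem of subsection A with $E=E_0$. Thus $W=\gamma_0K*\varrho$ with $\gamma_0>\gamma$. Replacing $W$ by $(1-s)W$ changes $\mathcal F$ by $s(\gamma-\gamma_0)\int W\varrho+o(s)<0$, a contradiction.

Next, let $U$ be the normalized Townes profile, for which $\int U^4=\|\nabla U\|^2/N_T$ [11]. Put $u_l=U(x/l)/l$ and $W_l=\gamma K*u_l^2$. As $l\to\infty$, $E_1(W_l)\to1$. The inequality $q(u_l)\ge0$ at $E=E_1(W_l)$ gives

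$$\mathcal F(W_l)-\gamma\le\frac{\gamma}{l^2}\left[\frac{h^2}2\|\nabla U\|^2-\pi\gamma\int U^4+o(1)\right]<0.$$

The minimizer therefore has $E_0<E_1(W)<1$. Its variations give Eq. (8) with the prescribed $\gamma$, which proves (d).

## IV. Long-lived solitons in the full system

The compact states seen in the band in Ref. [1] cannot be exact solutions. We now show that such states are nevertheless very long-lived at small $h$, even with the kinetic energy included. We require only $\nu<1$. This is the condition for the lower branch of the spectrum of Eq. (1) to have negative effective mass at zero momentum.

**Result 2.** *Fix any $\gamma>0$ and $0\le\nu<1$. There are $h_0,c,C>0$ such that, for $h<h_0$, there is a spinor $\Phi$ with vorticities $(0,1)$ and norm $\gamma$ satisfying*

$$\|(H_0-K*|\Phi|^2-E)\Phi\|\le e^{-c/h},\qquad E=1-\gamma+\tfrac32h\sqrt{3\gamma(1-\nu)}+o(h).\tag{13}$$

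*If $\nu=0$ and $\gamma<2$, it is an exact GS. In all cases:*

*(a) The flow linearized about $\Phi$ has $L^2$ norm at most $C(1+|t|)/h$ for $|t|\le e^{c/h}$. All its growth rates are at most $e^{-c/h}$.*

*(b) If $e^{-c/h}\le\delta\le ch^2$ and $\|\psi(0)-\Phi\|\le\delta$, the solution of Eq. (2) satisfies*

$$\inf_{\vartheta,x_0}\|\psi(t)-e^{i\vartheta}\Phi(\cdot-x_0)\|\le C\delta/h\qquad\text{for }|t|\le ch^2/\delta.$$

As $h\to0$, the values $0<\gamma<2$ span the gap, and $\gamma>2$ spans the band. From now on, constants depend on $\gamma$ and $\nu$ but not on $h$.

### A. Construction of the solitons

The soliton lies in a nearly parabolic well of its own making, like the "accessible solitons" of Ref. [12]. Put

$$\xi=\frac{x}{\sqrt{1+x^2}},\qquad Z=x^2+p^2,\qquad\Pi_z=1_{Z\le z},\qquad\omega=\sqrt{3\gamma(1-\nu)}.$$

Let $\mathcal C$ be the set of radial positive measures $\rho$ of mass at most $\gamma$ with $\int K\,d\rho\ge\gamma-\sqrt h$. It is convex and weak-* compact. Uniformly on $\mathcal C$, $W=K*\rho$ tends to $\gamma K$ with all derivatives as $h\to0$. Hence $V=W(0)-W$ satisfies

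$$V=(1+o(1))\gamma(1-K)\asymp|\xi|^2.$$

Let $A=H_0-1+V$, and let $\tilde A=\Pi A\Pi$ act on the range of a projector $\Pi$. If $\nu=0$ and $\gamma<2$, take $\Pi=1$. Otherwise take $\Pi=\mathrm{diag}(\Pi_{z_0},\Pi_{z_0+2h})$ with a small fixed $z_0$. In both cases $d$ maps the upper component space into the lower one.

The lower diagonal block of $\tilde A$ is $-M$, where $M$ is the compression of $2-V+\nu p^2/2$. In the first case $2-\gamma\le M\le2$. In the second, $\|M-2\|\le Cz_0$. We can thus fix $z_0$ and then a small $\Delta\le1/4$ so that

$$M+\alpha\ge c,\qquad\nu\|M+\alpha\|\le2-c\qquad(|\alpha|\le2\Delta).\tag{14}$$

The spectrum of $\tilde A$ in $[-2\Delta,2\Delta]$ is discrete. For $\Pi=1$ this follows from Weyl's theorem, and otherwise the space is finite-dimensional.

For a spinor $w=(u,v)$,

$$\mathrm{Re}\langle(u,-v),\tilde Aw\rangle=\langle u,Vu\rangle-\tfrac\nu2\|pu\|^2+\langle v,Mv\rangle,\qquad du=Mv+(\tilde Aw)_2.$$

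Since $\|du\|=\|pu\|$, the conditions $\|w\|=1$ and $\|\tilde Aw\|\le s\le1$ imply

$$\|\xi u\|^2+\|pu\|^2+\|v\|^2\le Cs,\qquad\|(1-\Pi_z)w\|^2\le C(s+h)/z\quad(z\le1).\tag{15}$$

For the second bound, note that $u_1=u/\sqrt{1+x^2}$ has $\|u-u_1\|\le\|\xi u\|$ and $\langle u_1,Zu_1\rangle\le C(s+h)$.

For an eigenvector with eigenvalue $|\alpha|\le2\Delta$, the same identities give

$$\alpha\|u\|^2=\langle u,Vu\rangle+\langle v,[(M+\alpha)-\tfrac\nu2(M+\alpha)^2]v\rangle.\tag{16}$$

By Eq. (14), $\alpha>0$.

Consider normalized eigenvectors with $0<\alpha\le\frac32h\omega$, rescaled unitarily to $y=x/\sqrt h$. By Eq. (15), $u$ is bounded in $H^1$ and tight, and $v/\sqrt h$ is bounded. Along a subsequence, $u\to U$ strongly, $v/\sqrt h\to U_1$ weakly, and $\alpha/h\to\alpha_0$. Testing the equations against Hermite functions gives

$$2U_1=(\partial_1+i\partial_2)U,\qquad-\tfrac{1-\nu}2\nabla^2U+\tfrac{3\gamma}2y^2U=\alpha_0U.$$

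This oscillator has levels $\omega,2\omega,\dots$. Thus $\alpha_0=\omega$ and $U$ is its Gaussian ground state, so two orthogonal eigenvectors of this kind cannot exist.

Conversely, the trial spinor $\Pi(U,dU/2)$ solves $(\tilde A-h\omega)w=0$ up to $o(h)$. Hence $\tilde A$ has exactly one eigenvalue in $[-2\Delta,\frac32h\omega]$. It is simple and equals $\alpha_1=h\omega+o(h)$, uniformly on $\mathcal C$.

By rotational symmetry and convergence to the Gaussian, its normalized eigenvector $w$ has vorticities $(0,1)$. By Eq. (15), $\rho\mapsto\gamma|w|^2$ maps $\mathcal C$ into itself. The map is continuous: radial symmetry gives $W\le C/r$, so weak-* convergence of $\rho$ implies uniform convergence of $W$. The Schauder–Tychonoff theorem provides a fixed point. At this point we set

$$\Phi=\sqrt\gamma\,w,\qquad E=1-W(0)+\alpha_1,\qquad L=H_0-W-E,\qquad\tilde L=\tilde A-\alpha_1.$$

Then $L=A-\alpha_1$ and $\tilde L\Phi=0$.

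### B. Localization in phase space

We use exponential conjugation in the manner of Combes and Thomas [13], with the weight $\Gamma_\tau=\exp[\tau\min(Z,1)/h]$ and small $\tau>0$.

The operators $x_j$, $p_j$ and $p^2$ change $Z$ by at most $4h$. Conjugation by $\Gamma_\tau$ multiplies their matrix elements by $1+O(\tau)$, and alters them only where $Z\le1+4h$. Each therefore changes by $O(\tau)$ in operator norm. By the Dyson series, $e^{ik\cdot x}$ changes by at most $e^{C\tau|k|}-1$. Equation (4) then gives, for $f=K*\sigma$,

$$\|\Gamma_\tau f\Gamma_\tau^{-1}-f\|\le C\tau\|\sigma\|_{L^1},\qquad\|\Gamma_\tau A\Gamma_\tau^{-1}-A\|\le C\tau.\tag{17}$$

A normalized eigenvector $w$ of $\tilde A$ with $|\alpha|\le2\Delta$ thus obeys $\|\tilde A\Gamma_\tau w\|\le(|\alpha|+C\tau)\|\Gamma_\tau w\|$. Apply Eq. (15) with $z=C_1(|\alpha|+\tau+h)$, taking $C_1$ large and then $\Delta$ and $\tau$ small. It shows that $\|\Gamma_\tau w\|\le2\|\Pi_z\Gamma_\tau w\|$, so

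$$\|\Gamma_\tau w\|\le2\exp[C_1\tau(|\alpha|+\tau+h)/h].\tag{18}$$

Let $P$ be the spectral projector of $\tilde L$ onto $[-\Delta,\Delta]$, extended by zero. If $\Pi\ne1$, then

$$\|(1-\Pi)Aw\|\le Ce^{-\tau z_0/h}\|\Gamma_\tau w\|,$$

and $P$ has rank $O(h^{-2})$. Fixing $\Delta$ and $\tau$ much smaller than $z_0/C_1$, we obtain

$$\|(L-\tilde L)P\|=O(e^{-c/h}).\tag{19}$$

If $\Pi=1$, this difference vanishes. This proves the residual bound in Eq. (13) and the exactness statement.

We write $H_h^k$ for the space with norm $\|(1+p^2)^{k/2}\cdot\|$. In each $H_h^k$, $\Phi$ is bounded uniformly in $h$, and also $\|pP\|\le C$. These facts follow from ellipticity if $\Pi=1$, and from the cutoff otherwise. By interpolation, $L\Phi=O(e^{-c/h})$ in each $H_h^k$.

Equation (18) with $\tau=\sqrt h$ gives $\||\xi|^3\Phi\|\le C\|\min(Z,1)^{3/2}\Phi\|\le Ch^{3/4}$. Together with $\|\xi\Phi\|\le Ch^{1/2}$, the Cauchy–Schwarz inequality yields

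$$\||\xi|^2\Phi\|\le Ch^{5/8}.\tag{20}$$

It remains to compute $E$. Divide Eq. (16) by $h$. By lower semicontinuity, each term on the right has lower limit at least $\omega/2$. Their sum tends to $\omega$, so $\langle u,Vu\rangle=h\omega/2+o(h)$. Equations (15) and (20) give $\langle v,Vv\rangle=o(h)$. Thus

$$\gamma-W(0)=\gamma\int(1-K)|w|^2=h\omega/2+o(h),$$

which completes Eq. (13).

## V. Stability of the solitons

Write $(\cdot,\cdot)=\mathrm{Re}\langle\cdot,\cdot\rangle$. The linearized equation is $i\dot\eta=\mathcal L\eta$, where

$$\mathcal L=L-B,\qquad B\eta=(K*\sigma)\Phi,\qquad\sigma=2\,\mathrm{Re}(\Phi^\dagger\eta).$$

The real-linear operator $B$ is symmetric and non-negative. It maps $H_h^{-k}$ to $H_h^k$ boundedly for each $k$, uniformly in $h$. The energy $(\eta,\mathcal L\eta)$ has infinitely many directions of each sign, so we need another nearly conserved quantity.

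### A. Frequencies excited by the interaction

Call an $h$-dependent spinor $w$ *concentrated* if it is bounded in each $H_h^k$ and $\|\Gamma_\tau w\|\le Ce^{C\tau^2/h}$ for all small $\tau$. By Eqs. (17) and (18), $\Phi$ and $B\eta/\|\eta\|$ are concentrated, uniformly in $\eta$. So is $p_j\Phi$, because $\|\Gamma_\tau p_j\Phi\|^2\le C\|\Gamma_{2\tau}\Phi\|$.

We claim that a concentrated spinor splits as $w=w_0+w_{-2}+O(e^{-c/h})$, with $w_s$ in the range of $\Pi$ and

$$\|1_{|Y-s|>\Delta}\,w_s\|=O(e^{-c/h})\qquad\text{for }s=0,-2\text{ and }Y=L,\tilde L.\tag{21}$$

To prove this, fix a small $z$, with $z<z_0$ if $\Pi\neq1$. On the range of $\Pi_z$, the operator $L_z=\Pi_zL\Pi_z$ is within $C\sqrt z\le\Delta/2$ of $\mathrm{diag}(0,-2)$. Split $\Pi_zw=w_0+w_{-2}$ by the Riesz projectors of $L_z$ on unit circles around $0$ and $-2$. By Eq. (17), these projectors remain bounded after conjugation by $\Gamma_\tau$. The vectors $w^{(j)}=(L_z-s)^jw_s$ therefore satisfy

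$$\|w^{(j)}\|\le C(\Delta/2)^j,\qquad\|\Gamma_\tau w^{(j)}\|\le C3^je^{C\tau^2/h}.$$

For either choice of $Y$,

$$\|(Y-s)w^{(j)}-w^{(j+1)}\|\le\|(1-\Pi_z)Lw^{(j)}\|\le Ce^{-\tau z/h}\|\Gamma_\tau w^{(j)}\|.$$

On the range of $1_{|Y-s|>\Delta}$, the inverse of $Y-s$ is bounded by $1/\Delta$. Iterating $n$ times gives

$$\|1_{|Y-s|>\Delta}w_s\|\le C2^{-n}+C(3/\Delta)^ne^{(C\tau^2-\tau z)/h}.$$

Choose $\tau$ with $C\tau\le z/2$, and then $n=\lfloor c/h\rfloor$ with $c$ small. This proves Eq. (21). The same $\tau$ makes $(1-\Pi_z)w$ exponentially small.

### B. A positive, nearly conserved form

Higher conserved quantities were used for the integrable Thirring model in Ref. [8]. Here we use one belonging to the linearized flow. The polynomial $s-s^3$ is positive both at small $s>0$ and near $s=-2$. By Eq. (21), it can be modified at other frequencies at an exponentially small cost.

Choose a smooth function $F\ge1/2$, constant outside a compact set, with

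$$F(s)=1+s-s^3\quad(|s|\le\Delta),\qquad F(s)=s-s^3\quad(|s+2|\le\Delta).$$

Define

$$\Lambda=F(L)-P,\qquad G=\Lambda-L+L^3,\qquad\mathcal M=\mathcal L+\mathcal Li\mathcal Li\mathcal L+G,\qquad\mathcal Q(\eta)=(\eta,\mathcal M\eta).$$

Every term of $\mathcal M-\Lambda$ contains $B$. Hence $\mathcal M$ and $(\mathcal M-\Lambda)p$ are bounded uniformly in $h$.

*Near conservation.* For concentrated $w$, both $Pw$ and $(F(L)-L+L^3)w$ equal $w_0+O(e^{-c/h})$, by Eq. (21). The cubic growth outside the two spectral windows is controlled by the Cauchy–Schwarz inequality and the $H_h^k$ bounds. Thus $Gw=O(e^{-c/h})$.

Equation (19) gives $[L,P]=O(e^{-c/h})$. The first two terms of $\mathcal M$ contribute nothing to $(\mathcal M\eta,i\mathcal L\eta)$, by antisymmetry. Therefore

$$(\mathcal M\eta,i\mathcal L\eta)=-(P\eta,iL\eta)-(\eta,iGB\eta)=O(e^{-c/h})\|\eta\|^2.\tag{22}$$

The identities $\mathcal L(i\Phi)=iL\Phi$ and $\mathcal L(ip_j\Phi)=ip_jL\Phi$ give

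$$\mathcal M(i\Phi),\ \mathcal M(ip_j\Phi)=O(e^{-c/h}).\tag{23}$$

*Positivity.* Duhamel's formula and Eq. (19) give $e^{itL}P-e^{it\tilde L}P=O(|t|e^{-c/h})$. By Fourier inversion, $F(L)P=F(\tilde L)P+O(e^{-c/h})$, so

$$\Lambda=(\tilde L-\tilde L^3)P+(1-P)F(L)(1-P)+O(e^{-c/h}).$$

The nonzero eigenvalues of $\tilde L$ in the range of $P$ lie in $[h\omega/3,\Delta]$. Hence $(\eta,\Lambda\eta)\ge ch\|\eta\|^2$ whenever $\langle\Phi,\eta\rangle=0$.

Expanding the definition of $\mathcal Q$ gives

$$\mathcal Q=(\eta,\Lambda\eta)-(\eta,B\eta)+2(\eta,L^2B\eta)-(B\eta,LB\eta)+(i\mathcal L\eta,Bi\mathcal L\eta).$$

The last term is non-negative. Suppose that $\eta$ is real-orthogonal to the four mutually orthogonal vectors $\Phi$, $i\Phi$, $\xi_1\Phi$ and $\xi_2\Phi$. Then $\int\sigma=\int\xi\sigma=0$. Since

$$|e^{-ik\cdot x}-1+ik\cdot\xi|\le C(1+k^2)|\xi|^2,$$

Eq. (20) gives $|\hat\sigma(k)|\le C(1+k^2)h^{5/8}\|\eta\|$.

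It follows that $(\eta,B\eta)\le Ch^{5/4}\|\eta\|^2$. Also, $f=K*\sigma$ and each of its derivatives are $O(h^{5/8}\|\eta\|)$. Hence $LB\eta=[L,f]\Phi+fL\Phi$ is $O(h^{13/8}\|\eta\|)$ in each $H_h^k$. For such $\eta$ we conclude that $\mathcal Q\ge ch\|\eta\|^2$.

For general $\eta$, let $\eta_\parallel$ be its projection on the four vectors. Boundedness of $\mathcal M$ gives

$$\mathcal Q(\eta)\ge ch\|\eta\|^2-C\|\eta_\parallel\|\,\|\eta\|.\tag{24}$$

### C. Evolution of perturbations

By continuity of the flow, it suffices to consider smooth data. We use modulation [14], writing

$$\psi=e^{-i(Et+\vartheta+X\cdot p)}(\Phi+\eta),\qquad\vartheta(0)=0,\quad X(0)=0.$$

With $S=\dot\vartheta+\dot X\cdot p$, Eq. (2) becomes

$$\dot\eta=-i\mathcal L\eta+iS(\Phi+\eta)+\mathcal R,\qquad\|\mathcal R\|\le C(\|\eta\|^2+e^{-c/h}).\tag{25}$$

We determine $\vartheta$ and $X$ by requiring $(i\Phi,\eta)$ and $(\xi_j\Phi,\eta)$ to be constant. Put $|S|=|\dot\vartheta|+|\dot X|$. Rotational symmetry and the bound $L\xi_j\Phi=O(h)$ reduce these conditions to

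$$\gamma\dot\vartheta=O(\|\eta\|+|S|\|\eta\|+e^{-c/h}),$$

$$\tfrac12\gamma h(1+o(1))\dot X_j=O(h\|\eta\|+|S|\|\eta\|+\|\eta\|^2+e^{-c/h}).$$

While $\|\eta\|\le c_0h$ with $c_0$ small, this linear system for $(\dot\vartheta,\dot X)$ is invertible. It gives $|S|\le C(\|\eta\|+e^{-c/h})$.

Norm conservation keeps $2(\Phi,\eta)+\|\eta\|^2$ constant. Hence $\|\eta_\parallel\|\le C(\delta+\|\eta\|^2)$.

The operators $[F(L),p]$, $Pp$ and $(\mathcal M-\Lambda)p$ are uniformly bounded, so $|(\mathcal M\eta,iS\eta)|\le C|S|\|\eta\|^2$. Equations (22), (23) and (25) now yield

$$|\dot{\mathcal Q}|\le C\|\eta\|(\|\eta\|^2+e^{-c/h}).$$

Let $D$ be the maximum of $\|\eta\|$ up to time $t$. By Eq. (24),

$$hD\le C\delta+C(1+|t|)(D^2+e^{-c/h}).\tag{26}$$

Choose the constant in Result 2 small enough that the exponential in Eq. (26) is at most $\delta^2$. For $\delta\le ch^2$ and $|t|\le ch^2/\delta$, continuity in $t$ gives $D\le2C\delta/h<c_0h$. This proves (b).

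For (a), write the linearized solution as $\eta-i(\vartheta+X\cdot p)\Phi$ and impose the same conditions. Equation (25) then holds without the term $iS\eta$, and with $\|\mathcal R\|\le Ce^{-c/h}(|\vartheta|+|X|)$.

For $|t|\le e^{c/h}$ we obtain $|\vartheta|+|X|\le C|t|D$. The derivative of $(\Phi,\eta)$ is $O(e^{-c/h})(1+|t|)D$. In place of Eq. (26) we therefore get

$$hD\le C\|\eta(0)\|+Ce^{-c/h}(1+t^2)D.$$

After reducing $c$, this gives the stated bound on the flow. By the group property, growth rates are at most $t^{-1}\ln[C(1+t)/h]$ at $t=e^{c/h}$. This proves (a).

### D. Parameters of the solitons

The values used in Ref. [1] are $\lambda=1$, $\Omega=10$, $\epsilon=0.5$ and $\kappa=0.1$, for which $h=0.2$ and $\gamma=0.08N$. Result 1 applies to them directly. Exact GSs exist for all $N>0.47$, and

$$N=\tfrac14\ln\ln\frac{\Omega}{\Omega-\mu}+O(1)\qquad\text{as }\mu\to\Omega.$$

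Near this edge, additional atoms go into the halo of the vortex component, while the core stays bounded.

In the original units, Eq. (13) reads

$$\mu\approx\Omega\left[\gamma-1-\tfrac32h\sqrt{3\gamma(1-\nu)}\right].$$

For the in-band states with $N=44.47$ and $56.43$, at $\nu=0$, it gives $\mu\approx15.8$ and $24.1$. The values reported in Ref. [1] are $16.65$ and $24.84$. This suggests that those states are the long-lived modes constructed here.

We have not computed $h_0$, which depends on $\gamma$. Result 2 therefore neither certifies stability at $h=0.2$ nor contradicts the instability reported there for $N>45$.

## VI. Conclusion

Without the kinetic energy, fundamental dipolar GSs fill exactly the open bandgap and exist at every norm above the Townes value. They approach the top edge according to the double-logarithmic law (7). Exact ESs do not exist for either orientation of the dipoles.

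In the strongly nonlocal regime, compact isotropic solitons of any norm persist for exponentially long times, both in the gap and in the band. They survive the restoration of the kinetic energy whenever $m\lambda^2>\Omega$.

The stability bound holds for times inversely proportional to the size of the perturbation, up to $e^{c/h}$. Stability for all times is not claimed. Existence and stability proofs for the anisotropic GSs, and the inclusion of contact interactions, are left open.
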